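\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=1in,right=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ku}{\mathrm{Ku}}
\newcommand{\tX}{\widetilde{X}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Ind}{Ind}

\title[A short proof of the Flapan--Frei--Marquand equivalence]{A short proof of the Flapan--Frei--Marquand equivalence for cubic fourfolds with a symplectic involution}
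\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Flapan, Frei and Marquand identified the equivariant Kuznetsov component of a general cubic fourfold with a symplectic involution with the derived category of the $K3$ surface of invariant lines. We give a short proof of their theorem, valid for every smooth cubic fourfold with such an involution. It reduces the theorem to computing the pullbacks of eight line bundles.
\end{abstract}

\maketitle

\section{Introduction}

The derived category of a smooth cubic fourfold $X\subset\bP^5$ contains a subcategory
\[
\Ku(X)=\langle \calO_X,\calO_X(1),\calO_X(2)\rangle^\perp
\]
that closely resembles the derived category of a $K3$ surface. Motivated by the rationality problem, Kuznetsov \cite{Kuz10} studied when it actually is one. For cubics with symplectic automorphisms, meaning automorphisms that act as the identity on $H^{3,1}(X)$, the answer depends on the size of the group. It is positive once there are more than two such automorphisms \cite{Ouc21}, and negative for a very general cubic with a symplectic involution \cite{Mar23}.

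In the second case, Flapan, Frei and Marquand found that a $K3$ surface appears after passing to the category $\Ku_G(X)$ of linearised objects of $\Ku(X)$. The purpose of this note is to give a simpler proof of their result \cite[Theorem 1.1]{FFM25}. They state it for general $X$; we only need $X$ to be smooth.

\begin{theorem}\label{thm: main}
Suppose that $G\cong\bZ/2\bZ$ acts on a smooth cubic fourfold $X$ through a symplectic involution $\phi$. The fixed locus of $G$ on the Fano variety of lines $F(X)$ has a unique two-dimensional component $S$, which is a $K3$ surface, and
\[
\Ku_G(X)\simeq D^b(S).
\]
\end{theorem}

Let $f\colon\tX\to X$ be the blow up of the fixed locus of $\phi$, and let $q\colon\tX\to Z:=\tX/G$ be the quotient map. The equivalence comes from a functor of McKay type:

\begin{proposition}[Proposition \ref{prop: embedding}]\label{prop: intro}
The functor $\Psi=(q_*f^*(-))^G\colon D^b_G(X)\to D^b(Z)$ is fully faithful and has a left adjoint.
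\end{proposition}

For a fixed locus of pure codimension at least two, full faithfulness of $\Psi$ is a theorem of Krug, Ploog and Sosna \cite[Theorem B]{KPS18}. Here the fixed locus consists of a line and a surface, and we give a direct proof. The other geometric input is the isomorphism $Z\cong\Bl_S(\bP^3\times\bP^1)$, which we also reprove. It was found in \cite[Proposition 1.2]{FFM25}, following work of Casalaina-Martin et al.\ on cubic threefolds (see \cite[\S3.2]{FFM25}). Combining the McKay correspondence with mutations goes back to Hu \cite{Hu23}, who treated certain cubic fourfolds with an automorphism of order three. The two mutations that we use are modelled on those which open Kuznetsov's argument for cubics containing a plane \cite[\S4]{Kuz10}.

\subsection*{Method of proof}
The proof in \cite{FFM25} embeds $D^b(S)$ into $\Ku_G(X)$. Full faithfulness is checked with the Bondal--Orlov criterion, using the Calabi--Yau property of $\Ku_G(X)$ and a description of $F(X)$ as a moduli space of sheaves. One must then show that $\Ku_G(X)$ is indecomposable. This is done by computing its Hochschild homology from two semi-orthogonal decompositions of a root stack.

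We construct an embedding in the opposite direction, so that the only indecomposability required is that of $D^b(S)$, which is classical. The blow up formula exhibits $D^b(S)$ as the orthogonal to eight line bundles on $Z$. We choose these so that, on $\tX$, each becomes the pullback of $\calO_X(1)$, $\calO_X(2)$ or $\calO_X(3)$, up to an exceptional divisor too small to affect cohomology. Then $F\mapsto\Psi(F(1))$ embeds $\Ku_G(X)$ into $D^b(S)$, and the theorem follows. None of the tools in the previous paragraph is used.

\subsection*{Outline}
Section \ref{sec: prelims} lists the standard facts that we need. Section \ref{sec: embedding} describes $S$ and $Z$ and proves Proposition \ref{prop: intro}. The eight line bundles appear in Section \ref{sec: equivalence}, where we deduce Theorem \ref{thm: main}.

\section{Preliminaries}\label{sec: prelims}

We collect three facts on semi-orthogonal decompositions in Section \ref{subsec: sod}, and fix our equivariant notation in Section \ref{subsec: equivariant}. The ground field $k$ is algebraically closed of characteristic zero, all functors are derived, and $\Hom^\bullet(E,F)=\bigoplus_i\Hom(E,F[i])$.

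\subsection{Semi-orthogonal decompositions}\label{subsec: sod}

We start with Orlov's blow up formula.

\begin{theorem}[{\cite[Proposition 11.18]{Huy06}}]\label{thm: Orlov}
Let $\pi\colon Z\to B$ be the blow up of a smooth projective variety along a smooth subvariety $S$ of codimension two. Then $\pi^*$ is fully faithful, and there is a semi-orthogonal decomposition $D^b(Z)=\langle\calC,\pi^*D^b(B)\rangle$ with $\calC\simeq D^b(S)$.
\end{theorem}

\begin{lemma}\label{lem: mutation}
Let $Z$ be a smooth projective variety with a semi-orthogonal decomposition $D^b(Z)=\langle\calC,\calA,\calB\rangle$. Then $\calC\simeq\langle\calB,\calA\otimes\omega_Z^{-1}\rangle^\perp$.
\end{lemma}

\begin{proof}
We apply two standard mutations \cite[\S2.2]{Kuz10}. Moving $\calC$ past $\calA$ gives $D^b(Z)=\langle\calA,\calK,\calB\rangle$ with $\calK\simeq\calC$. Moving $\calA$ to the far right gives $D^b(Z)=\langle\calK,\calB,\calA\otimes\omega_Z^{-1}\rangle$.
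\end{proof}

\begin{lemma}[Bridgeland]\label{lem: Bridgeland}
Let $S$ be a $K3$ surface and $\calA$ a non-zero triangulated category. A fully faithful exact functor $\Phi\colon\calA\to D^b(S)$ with a left adjoint is an equivalence.
\end{lemma}

\begin{proof}
The adjoint gives a decomposition $D^b(S)=\langle\Phi(\calA),{}^\perp\Phi(\calA)\rangle$, which is completely orthogonal by Serre duality because $\omega_S\cong\calO_S$. The derived category of a connected variety has no non-trivial completely orthogonal decomposition \cite[Example 3.2]{Bri99}. Hence ${}^\perp\Phi(\calA)=0$.
\end{proof}

\subsection{Equivariant categories}\label{subsec: equivariant}

Let $G=\langle\phi\rangle\cong\bZ/2\bZ$ act linearly on $k^6$, preserving a smooth cubic $X\subset\bP^5$. This linearises each $\calO_X(n)$. We write $\chi$ for the sign character and $D^b_G(X)$ for the bounded derived category of $G$-equivariant coherent sheaves. Its morphism spaces are $\Hom^\bullet_G(E,F)=\Hom^\bullet(E,F)^G$, and it is equivalent to the category of linearised objects of $D^b(X)$ \cite[Theorem 7.1]{Ela14}. Thus
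\begin{equation}\label{eqn: Ku}
\Ku_G(X)=\{F\in D^b_G(X)\mid \Hom^\bullet(\calO_X(n),F)=0\text{ for }n=0,1,2\}.
\end{equation}
The induction functor $\Ind\colon D^b(X)\to D^b_G(X)$ sends $E$ to $E\oplus\phi^*E$. If $F$ is already equivariant, then $\Ind F\cong F\oplus(F\otimes\chi)$.

\begin{lemma}\label{lem: equivariant}
In this situation:
\begin{enumerate}
\item equivariant line bundles generate $D^b_G(X)$ under shifts, cones and direct summands;
\item $\Ku_G(X)$ is non-zero, and its inclusion into $D^b_G(X)$ has a left adjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
The bundles $\calO_X(n)$, $n\in\bZ$, generate $D^b(X)$ in this sense \cite[Theorem 4]{Orl09}, and applying $\Ind$ gives (1). The adjoint in (2) exists because $\Ku_G(X)$ is the right orthogonal to the exceptional collection formed by $\calO_X(n)$ and $\calO_X(n)\otimes\chi$ for $n=0,1,2$. Finally, $K_0(X)$ has rank at least $\dim X+1=5$, so three exceptional objects cannot generate $D^b(X)$. There is therefore a non-zero $E\in\Ku(X)$, and $\Ind E\in\Ku_G(X)$.
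\end{proof}

\section{An embedding of $D^b_G(X)$}\label{sec: embedding}

From now on $X$ is a smooth cubic fourfold with a symplectic involution $\phi$, and $G=\langle\phi\rangle$. As in the introduction, we consider
\[
X\xleftarrow{\ f\ }\tX\xrightarrow{\ q\ }Z=\tX/G,
\]
where $f$ is the blow up of the fixed locus. The goal of this section is the following:

\begin{proposition}\label{prop: embedding}
The functor $\Psi=(q_*f^*(-))^G\colon D^b_G(X)\to D^b(Z)$ is fully faithful and has a left adjoint.
\end{proposition}

We write down equations for $X$ and $S$ in Section \ref{subsec: X}, and for $\tX$ and $Z$ in Section \ref{subsec: quotient}. The proposition is proved in Section \ref{subsec: ff}.

\subsection{The geometry of $X$}\label{subsec: X}

We first recall the normal form of $\phi$ (cf.\ \cite{Mar23}). Lift $\phi$ to a linear involution of $k^6$, choosing the sign so that the equation $P$ of $X$ is invariant. By Griffiths' residue description, $\phi$ acts on $H^{3,1}(X)$ by its determinant, so its $(-1)$-eigenspace has positive even dimension. The cubic $P$ vanishes on this eigenspace, and a smooth cubic fourfold contains no $\bP^3$, so the dimension is two. Hence in suitable coordinates $x=(x_0,\dots,x_3)$ and $y=(y_0,y_1)$ we have
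\[
\phi(x,y)=(x,-y),\qquad P(x,y)=g(x)+h(x,y),
\]
where $g$ and $h$ have bidegrees $(3,0)$ and $(1,2)$. For scalars $u,v$ this gives
\begin{equation}\label{eqn: line}
P(ux,vy)=u\bigl(u^2g(x)+v^2h(x,y)\bigr).
\end{equation}

Put $\Pi=V(y)\cong\bP^3$ and $L=V(x)\cong\bP^1$. The fixed locus of $\phi$ on $X$ is $L\sqcup\Sigma$, where $\Sigma=V(g)\subset\Pi$. The cubic surface $\Sigma$ is smooth, since a singular point of $\Sigma$ would be singular on $X$. We set
\[
B:=\Pi\times L,\qquad S:=V(g,h)\subset B.
\]

\begin{lemma}\label{lem: K3}
The scheme $S$ is a smooth $K3$ surface, and the fixed locus of $G$ on $F(X)$ is the disjoint union of $S$ and $28$ points.
\end{lemma}

\begin{proof}
The fixed locus of $G$ on the Grassmannian of lines in $\bP^5$ has three components: the point $[L]$, the lines in $\Pi$, and the variety $B$ of lines joining $\Pi$ to $L$. The first two meet $F(X)$ in $[L]$ and the $27$ lines of $\Sigma$. The third meets it in $S$, by \eqref{eqn: line}.

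Suppose that $dg$ and $dh$ are linearly dependent at a point $(x,y)$ lying over $S$. We may write the relation as $u^2dg+v^2dh=0$ with $(u,v)\neq(0,0)$. Then $\partial_xP(ux,vy)=u^2\partial_xg+v^2\partial_xh$ and $\partial_yP(ux,vy)=uv\,\partial_yh$ both vanish, contradicting the smoothness of $X$. So $S$ is a smooth complete intersection, and $\omega_S\cong\calO_S$ by adjunction. The Koszul resolution
\[
0\to\calO_B(-4,-2)\to\calO_B(-3,0)\oplus\calO_B(-1,-2)\to\calO_B\to\calO_S\to0
\]
gives $h^0(\calO_S)=1$ and $h^1(\calO_S)=0$.
\end{proof}

\subsection{The geometry of the quotient}\label{subsec: quotient}

Let $E_L$ and $E_\Sigma$ be the exceptional divisors of $f$, and let $H$ be the pullback to $\tX$ of the hyperplane class.

\begin{lemma}\label{lem: quotient}
There is an isomorphism $Z\cong\Bl_SB$, and $q$ is a double cover ramified along $E_L\sqcup E_\Sigma$. Writing $\calO_Z(a,b)$ for the pullback of $\calO_B(a,b)$ and ignoring linearisations, we have
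\begin{equation}\label{eqn: pullbacks}
q^*\calO_Z(a,b)\cong\calO_{\tX}\bigl((a+b)H-aE_L-bE_\Sigma\bigr),\qquad
q^*\omega_Z^{-1}\cong\calO_{\tX}(3H-E_L).
\end{equation}
\end{lemma}

\begin{proof}
The projections from $L$ and from $\Pi$ make $\Bl_{L\sqcup\Pi}\bP^5$ a $\bP^1$-bundle over $B$. Its fibre over $([x],[y])$ is the line $\{[ux:vy]\}$, and the exceptional divisors over $L$ and $\Pi$ are $V(u)$ and $V(v)$. By \eqref{eqn: line}, the strict transform of $X$ is
\[
\tX=V(u^2g+v^2h).
\]
The involution acts by $[u:v]\mapsto[u:-v]$. The quotient of the bundle is therefore a $\bP^1$-bundle over $B$ with fibre coordinates $[u':v']=[u^2:v^2]$, in which
\[
Z=V(u'g+v'h).
\]
This is the equation of the blow up of $B$ along $V(g,h)$. Locally $q$ extracts a square root of $u'/v'$ or of $v'/u'$, so it is ramified exactly along $E_L\sqcup E_\Sigma$.

The two projections are given by the classes $H-E_L$ and $H-E_\Sigma$, which proves the first formula. The second follows from $K_{\tX}=-3H+2E_L+E_\Sigma$ and the Hurwitz formula $K_{\tX}=q^*K_Z+E_L+E_\Sigma$.
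\end{proof}

\subsection{Full faithfulness}\label{subsec: ff}

Call a divisor $D=\alpha E_L+\beta E_\Sigma$ \textbf{small} if $0\le\alpha\le2$ and $0\le\beta\le1$. The next lemma is used both here and in Section \ref{sec: equivalence}.

\begin{lemma}\label{lem: small}
Let $D$ be small and $E,F\in D^b(X)$. Pulling back by $f$ and composing with $(f^*E)(-D)\to f^*E$ gives an isomorphism
\[
\Hom^\bullet(E,F)\xrightarrow{\ \sim\ }\Hom^\bullet\bigl((f^*E)(-D),f^*F\bigr).
\]
\end{lemma}

\begin{proof}
By the projection formula, it suffices to show that $\calO_X\cong f_*\calO_{\tX}\to f_*\calO_{\tX}(D)$ is an isomorphism. The sheaf $\calO_{\tX}(D)/\calO_{\tX}$ has a filtration with factors among $\calO_{E_L}(E_L)$, $\calO_{E_L}(2E_L)$ and $\calO_{E_\Sigma}(E_\Sigma)$. On the fibres of $E_L\to L$ and $E_\Sigma\to\Sigma$, these restrict to $\calO_{\bP^2}(-1)$, $\calO_{\bP^2}(-2)$ and $\calO_{\bP^1}(-1)$, which have no cohomology. So $f_*$ kills each factor.
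\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: embedding}]
The functor $(q_*-)^G$ has left adjoint $q^*$. Since $X$ and $\tX$ are smooth, dualising the adjunction between $f^*$ and $f_*$ shows that $f^*$ has left adjoint $M\mapsto(f_*(M^\vee))^\vee$. Hence $\Psi$ has a left adjoint.

By Lemma \ref{lem: equivariant}(1), it remains to show that $\Psi$ is bijective on $\Hom_G^\bullet(E,F)$ when $E$ is an equivariant line bundle and $F\in D^b_G(X)$ is arbitrary. Along each of $L$ and $\Sigma$, the involution acts on the fibres of $E$ by a sign. Let $D$ be the sum of those exceptional divisors for which the sign is $-1$; it is small.

We claim that the counit $\varepsilon\colon q^*\Psi(E)\to f^*E$ is an isomorphism onto $(f^*E)(-D)$. This is clear where $G$ acts freely. Near a point of an exceptional divisor we have $q_*\calO_{\tX}=\calO_Z\oplus\calO_Zt$, where $t$ is an anti-invariant equation of the divisor. By averaging, $f^*E$ has a local generator $e$ on which $\phi$ acts by the corresponding sign. Then $\Psi(E)$ is freely generated by $e$ if the sign is $+1$, and by $te$ if it is $-1$. This proves the claim.

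By naturality of the counit, the composition
\[
\Hom^\bullet_G(E,F)\xrightarrow{\ \Psi\ }\Hom^\bullet(\Psi(E),\Psi(F))\cong\Hom^\bullet_G(q^*\Psi(E),f^*F)
\]
sends $\psi$ to $f^*\psi\circ\varepsilon$. By the claim, it is the $G$-invariant part of the isomorphism in Lemma \ref{lem: small}, so it is bijective.
\end{proof}

\section{The equivalence}\label{sec: equivalence}

We now find a copy of $D^b(S)$ in $D^b(Z)$ that receives $\Ku_G(X)$. Beilinson's collections on $\bP^3$ and $\bP^1$ give a full exceptional collection on $B$, consisting of the bundles $\calO_B(a,b)$ with $-1\le a\le2$ and $0\le b\le1$ in lexicographic order \cite[Corollaries 8.29 and 8.36]{Huy06}. We pull it back to $Z$ and cut it after the third term:
\begin{align*}
\calA&:=\langle\calO_Z(-1,0),\calO_Z(-1,1),\calO_Z\rangle,\\
\calB&:=\langle\calO_Z(0,1),\calO_Z(1,0),\calO_Z(1,1),\calO_Z(2,0),\calO_Z(2,1)\rangle.
\end{align*}
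Theorem \ref{thm: Orlov} and Lemma \ref{lem: quotient} give $D^b(Z)=\langle D^b(S),\calA,\calB\rangle$. Hence, by Lemma \ref{lem: mutation},
\begin{equation}\label{eqn: K}
\calK:=\langle\calB,\calA\otimes\omega_Z^{-1}\rangle^\perp\simeq D^b(S).
\end{equation}

\begin{proposition}\label{prop: image}
If $F\in\Ku_G(X)$, then $\Psi(F(1))\in\calK$.
\end{proposition}

\begin{proof}
Let $N$ be one of the eight line bundles generating $\calB$ and $\calA\otimes\omega_Z^{-1}$. By \eqref{eqn: pullbacks}, we have $q^*N\cong\calO_{\tX}(nH-D)$ with $n$ and $D$ as follows:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}[t]{c|c|c}
N & n & D\\ \hline
\calO_Z(0,1) & 1 & E_\Sigma\\
\calO_Z(1,0) & 1 & E_L\\
\calO_Z(1,1) & 2 & E_L+E_\Sigma\\
\calO_Z(2,0) & 2 & 2E_L\\
\calO_Z(2,1) & 3 & 2E_L+E_\Sigma
\end{array}
\qquad\qquad
\begin{array}[t]{c|c|c}
N & n & D\\ \hline
\omega_Z^{-1}(-1,0) & 2 & 0\\
\omega_Z^{-1}(-1,1) & 3 & E_\Sigma\\
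\omega_Z^{-1} & 3 & E_L
\end{array}
\]
In every case $D$ is small and $n-1\in\{0,1,2\}$. Lemma \ref{lem: small} and \eqref{eqn: Ku} therefore give
\[
\Hom^\bullet\bigl(q^*N,f^*(F(1))\bigr)\cong\Hom^\bullet(\calO_X(n-1),F)=0.
\]
By adjunction, $\Hom^\bullet(N,\Psi(F(1)))$ is the $G$-invariant part of the left-hand side, so it vanishes too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The statement about the fixed locus is Lemma \ref{lem: K3}. By Propositions \ref{prop: embedding} and \ref{prop: image}, together with \eqref{eqn: K}, we have a fully faithful exact functor
\[
\Phi\colon\Ku_G(X)\longrightarrow\calK\simeq D^b(S),\qquad F\longmapsto\Psi(F(1)).
\]
It has a left adjoint, because the inclusion of $\Ku_G(X)$, the twist by $\calO_X(1)$ and $\Psi$ all do. Its source is non-zero by Lemma \ref{lem: equivariant}(2). Hence $\Phi$ is an equivalence by Lemma \ref{lem: Bridgeland}.
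\end{proof}

\end{document}
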